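\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rauzy}{\mathcal{R}}
\newcommand{\gasket}{\mathscr{G}}
\newcommand{\sA}{s_{\mathbf{A}}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{An elementary approach to the Bruin--Troubetzkoy gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Artigiani, Hubert and Skripchenko on Bruin--Troubetzkoy interval translation mappings of infinite type. The principal one states that the Hausdorff dimension of the corresponding set of parameters equals its affinity dimension and lies in $[3/2,2)$. Its known proof rests on the entropy theory of stationary measures on the projective plane. We replace that theory by Marstrand's projection theorem, using the fact that the inverse of the renormalization is again a system of non-negative matrices without overlaps. We obtain the sharper range $(3/2,11/6]$. The same matrices give unique ergodicity and the Pisot property, almost everywhere for the natural measure.
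\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a two-parameter family of interval translation mappings (ITMs) and the continued fraction algorithm that renormalizes it.

An ITM, as defined by Boshernitzan and Kornfeld~\cite{BK}, is a piecewise translation $T$ of $[0,1)$ into itself, not necessarily injective. It is of \emph{finite type} if the decreasing sequence $T^n[0,1)$ is eventually constant, and of \emph{infinite type} otherwise. Bruin and Troubetzkoy~\cite{BT} studied the maps
\[
T_{\alpha,\beta}(x)=\begin{cases}
x+\alpha, & x\in[0,1-\alpha),\\
x+\beta, & x\in[1-\alpha,1-\beta),\\
x+\beta-1, & x\in[1-\beta,1),
\end{cases}
\qquad 0<\beta<\alpha<1 .
\]
The parameters of infinite type form the \emph{Bruin--Troubetzkoy gasket} $\gasket$. By~\cite{BT}, it has zero area, and it contains both uniquely ergodic and non-uniquely ergodic maps.

Artigiani, Hubert and Skripchenko~\cite{AHS} introduced a Rauzy-type induction $\rauzy$ for this family and proved three theorems about it. We reprove all three. In the first, $e^{-r}$ is the length of the interval on which one step of $\rauzy$ induces, and $h$ denotes entropy.

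\begin{theorem}\label{thm:ue}
Exactly one ergodic $\rauzy$-invariant probability measure $\mu$ on $\gasket$ maximizes $h(\mu)/\int r\,d\mu$, that is, gives the measure of maximal entropy of the suspension with roof $r$. Its support is all of $\gasket$, and $T_{\alpha,\beta}$ is uniquely ergodic for $\mu$-almost every $(\alpha,\beta)$.
\end{theorem}

In~\cite{AHS} this is deduced from Fougeron's theory of simplicial systems~\cite{Fo}. We construct $\mu$ directly, by inducing on a word of two letters. Unique ergodicity comes from the classical cone argument of Veech~\cite{Ve}, which was applied to this family in~\cite{BT,BR}.

The second theorem is our main concern. The affinity dimension $\sA$ is defined in~\eqref{eq:sA} below.

\begin{theorem}\label{thm:dim}
We have $\dim_H\gasket=\sA$, and
\[
\frac32<\dim_H\gasket\le\frac{11}{6}.
\]
\end{theorem}

The bounds in~\cite{AHS} are $3/2\le\dim_H\gasket<2$. The upper one is again derived from~\cite{Fo}. The equality, and with it the lower bound, is obtained by checking Zariski density and applying a theorem of Jurga~\cite{Ju} on self-projective sets. That theorem, like the parallel work~\cite{LPX,JLPX}, adapts the entropy methods of B\'ar\'any, Hochman and Rapaport~\cite{BHR}. We use none of these results. Our tools for Theorem~\ref{thm:dim} are Marstrand's projection theorem, the Hardy--Littlewood maximal inequality and the ergodic theorem.

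Here is the idea. Let $M$ be a typical product of renormalization matrices, with $\|M\|\approx Q$ and $\|M^{-1}\|\approx H$. It sends the simplex to a triangle of length $H/Q^2$ and width $1/(QH)$. A ball whose radius is this width pulls back to a thin tube, aimed at a point of the limit set of the \emph{inverse} matrices. One has to show that the mass of such a tube is at most proportional to its width. This follows from Marstrand's theorem if both limit sets have dimension greater than one. For the family at hand, the inverse matrices are conjugate to non-negative matrices whose images do not overlap, and $H\lesssim Q$. These two facts make both dimensions greater than one as soon as $\sA>3/2$, and this inequality is elementary.

\begin{remark}
Marstrand's theorem was combined with the dimension of a Furstenberg measure, for planar self-affine sets, by B\'ar\'any~\cite{Ba} and by Falconer and Kempton~\cite{FK}. Morris and Shmerkin~\cite{MS} added the passage to positive subsystems, and a threshold $3/2$ already occurs in their work. We follow this strategy, with radial projections in place of linear ones. Our contribution is to show that it applies to $\gasket$ and can be carried out by counting. As for the numerical bounds, an improvement of the upper bound $2$, due to Zernikov, is mentioned in~\cite{AHS}, and we do not claim that $11/6$ is the best known. For the related Rauzy gasket, De Leo~\cite{DL} has very precise bounds, the lower one relying on~\cite{Ju,JLPX}.
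\end{remark}

The third theorem is the Pisot property, proved in~\cite{AHS} by the seminorm computations of~\cite{CLL}.

\begin{theorem}\label{thm:pisot}
The Lyapunov exponents of the cocycle of $\rauzy$ with respect to $\mu$ satisfy $\chi_1>0>\chi_2\ge\chi_3$.
\end{theorem}

A duality between the cocycle of lengths and the cocycle of return times appears in~\cite{BR,AAFHS}. In~\cite{AAFHS} the two are compared entry by entry, to show that the latter has a positive second exponent. Our proof of Theorem~\ref{thm:pisot} is that comparison, read for the lengths, and we claim no novelty for it.

\subsection*{Organization of the paper}
Section~\ref{sec:renorm} sets up the induction, bounds $\sA$ and proves Theorem~\ref{thm:ue}. Theorem~\ref{thm:pisot} is proved in Section~\ref{sec:pisot}, and the equality $\dim_H\gasket=\sA$ in Section~\ref{sec:dim}. The proof of Theorem~\ref{thm:dim} does not use Sections~\ref{sec:ue} and~\ref{sec:pisot}.

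\section{Renormalization}\label{sec:renorm}

\subsection{Notation}
The intervals of continuity $I_1,I_2,I_3$ of $T=T_{\alpha,\beta}$, from left to right, have lengths
\[
\lambda=(a,b,c)=(1-\alpha,\alpha-\beta,\beta).
\]
This affine change of coordinates identifies the parameter space with the interior $\Delta^\circ$ of the standard simplex $\Delta\subset\RR^3$.

We write $|x|$ for the $\ell^1$-norm, $\|X\|$ for the sum of the absolute values of the entries of a matrix, $X\cdot x=Xx/|Xx|$ for the projective action, and $\one$ for the column vector $(1,1,1)$. Inequalities between matrices are entrywise. The symbols $\lesssim$ and $\asymp$ hide absolute constants. Let
\[
A=\begin{pmatrix}1&1&1\\0&1&0\\0&0&1\end{pmatrix},\qquad
C=\begin{pmatrix}0&1&0\\1&0&0\\0&1&1\end{pmatrix},\qquad
D=\begin{pmatrix}1&0&1\\0&1&0\\0&0&1\end{pmatrix}.
\]
For a word $w$ in the letters $A$ and $C$, let $M_w$ be the corresponding product of matrices, and $N_w$ the same product with each $A$ replaced by $D$. Let $\bar w$ be the reversed word. Put
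\[
Q(w)=\|M_w\|,\qquad H(w)=\|N_w\|.
\]
With $\alpha_1\ge\alpha_2\ge\alpha_3$ denoting singular values, the \emph{affinity dimension} is
\begin{equation}\label{eq:sA}
\sA=\inf\Biggl\{s\ge0:\ \sum_w\frac{\alpha_2(M_w)}{\alpha_1(M_w)}\biggl(\frac{\alpha_3(M_w)}{\alpha_1(M_w)}\biggr)^{s-1}<\infty\Biggr\}.
\end{equation}

\subsection{The induction $\rauzy$}\label{sec:induction}
The induction is defined in two cases.

\textbf{Case $A$: $a>b+c$.} Delete $[0,b+c)$. The first return map to the remaining interval has intervals of continuity $[b+c,a)$, $I_2$, $I_3$. Their itineraries before returning are $1$, $2$, $31$.

\textbf{Case $C$: $a<c$.} Delete $I_1$. The intervals of continuity of the first return map are $I_2$, $[a+b,2a+b)$, $[2a+b,1)$. Their itineraries are $2$, $31$, $3$.

In Case $X$, the map $T$ sends the deleted interval into the remaining one, and the itineraries have incidence matrix $N_X$. The return map is a rescaled member of the family, with lengths $X^{-1}\lambda$. We set $\rauzy\lambda=X^{-1}\cdot\lambda$.

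\begin{remark}
In~\cite{AHS} the intervals keep their labels, so the induction has two states and four matrices $A$, $PAP$, $CP$, $PC$, where $P$ exchanges the first two coordinates. Paths from a given state correspond bijectively to our words $w$, and their matrices agree with $M_w$ up to factors $P$ at the ends. Forgetting the state is two-to-one and preserves entropy, the roof function and singular values. So our statements are about the same objects.
\end{remark}

\subsection{The matrices and their inverses}
Define invertible linear maps by
\[
J(a,b,c)=(-a,-b,b+c),\qquad K(a,b,c)=(b+c,c,-a-b).
\]
Note that $J^2$ is the identity. We fix once and for all the word $u=A(AC)^4$.

\begin{lemma}\label{lem:dual}
Let $w$ and $w'$ be words.
\begin{enumerate}
\item We have $0\le N_w\le M_w$ and $M_w^{-1}=JN_{\bar w}J=K^{-1}N_w^\top K$. Hence
\[
\|M_w^{-1}\|\asymp\|N_{\bar w}\|\asymp H(w)\le Q(w).
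\]
\item If neither of $w,w'$ is a prefix of the other, then $M_w\cdot\Delta^\circ$ and $M_{w'}\cdot\Delta^\circ$ are disjoint, and so are $N_w\cdot\Delta^\circ$ and $N_{w'}\cdot\Delta^\circ$.
\item The matrices $M_u$, $N_u$, $N_{\bar u}$ are positive, and $N_u\le\frac34M_u$. Distinct occurrences of $u$ in a word never overlap.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $D\le A$. From $A^{-1}\lambda=(a-b-c,b,c)$ and $C^{-1}\lambda=(b,a,c-a)$ we get
\begin{align*}
JA^{-1}\lambda&=(b+c-a,-b,b+c)=DJ\lambda, & JC^{-1}\lambda&=(-b,-a,c)=CJ\lambda,\\
KA^{-1}\lambda&=(b+c,c,c-a)=D^\top K\lambda, & KC^{-1}\lambda&=(c,c-a,-a-b)=C^\top K\lambda.
\end{align*}
Multiplying along $w$ gives the identities.

(2) The three matrices map $\Delta^\circ$ injectively into itself. The images under $A$ and $D$ lie in $\{a>c\}$, and the image under $C$ lies in $\{a<c\}$.

(3) The matrices $(AC)^4$, $(DC)^4$, $(CD)^4$ are, in this order,
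\[
\begin{pmatrix}14&17&11\\6&8&5\\5&6&4\end{pmatrix},\qquad
\begin{pmatrix}5&5&4\\1&5&3\\3&4&3\end{pmatrix},\qquad
\begin{pmatrix}2&1&3\\1&5&4\\3&4&6\end{pmatrix}.
\]
This gives the first sentence. The word $u$ ends with $C$ and contains $AA$ only at its beginning, so no non-empty proper suffix of $u$ is a prefix of $u$.
\end{proof}

Let $q=(q_1,q_2,q_3)=\one^\top M_w$ be the row of column sums of $M_w$. Appending a letter to $w$ replaces $q$ by
\begin{equation}\label{eq:q}
qA=(q_1,q_1+q_2,q_1+q_3)\qquad\text{or}\qquad qC=(q_2,q_1+q_3,q_3).
\end{equation}

\begin{lemma}\label{lem:cyl}
Let $w$ be a word.
\begin{enumerate}
\item We have $\max(q_1,q_3)\le q_2\le q_1+q_3$.
\item If $AC$ occurs $k$ times in $w$, then $Q(w)\ge2^k$.
\item If $w$ ends with $AC$, then $q_i\ge Q(w)/6$ for all $i$. Moreover, the triangle $M_w\cdot\Delta$ has area $\asymp Q(w)^{-3}$ and diameter $\lesssim H(w)/Q(w)^2\le1/Q(w)$.
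\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities in (1) hold for $(1,1,1)$ and are preserved by~\eqref{eq:q}. By (1), the entries of $qAC=(q_1+q_2,2q_1+q_3,q_1+q_3)$ lie between $q_1+q_3$ and $2(q_1+q_3)$. This gives the first assertion of (3). It also gives (2), since $\min_iq_i$ never decreases and at least doubles at each $AC$.

The triangle has vertices $v_i=M_we_i/q_i$. Its area is a constant times $|\det(v_1,v_2,v_3)|=1/(q_1q_2q_3)$. Finally, $v_i-v_j=\one\times(v_i\times v_j)$, and $M_we_i\times M_we_j$ is, up to sign, a row of $M_w^{-1}$.
\end{proof}

Let $\Sigma=\{A,C\}^\NN$, with shift $\sigma$. For $\omega\in\Sigma$, the nested triangles $M_{\omega_1\cdots\omega_n}\cdot\Delta$ shrink to a point $\pi(\omega)$. Indeed, Lemma~\ref{lem:cyl} applies if $AC$ occurs infinitely often. Otherwise $\omega$ is eventually constant, and $A^n\cdot\Delta$ and $C^n\cdot\Delta$ shrink to $e_1$ and $e_3$. It follows that $\pi$ is continuous.

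By~\cite[Corollary~5]{BT}, $T_{\alpha,\beta}$ is of infinite type if and only if the orbit of $(\alpha,\beta)$ under
\[
(\alpha,\beta)\longmapsto\Bigl(\frac\beta\alpha,\frac{\beta-1}\alpha+k\Bigr),\qquad k=\lfloor1/\alpha\rfloor,
\]
stays in the open parameter triangle. In our coordinates this map is $\lambda\mapsto(A^{k-1}C)^{-1}\cdot\lambda$. So $\gasket$ is the set of points at which $\rauzy$ can be iterated forever. Coding a point by its sequence of cases, we identify $\gasket$ with a subset of $\Sigma$, and $\rauzy$ with $\sigma$. Let $\Sigma_u$ be the set of sequences in which $u$ occurs infinitely often. As $M_u>0$, we have
\begin{equation}\label{eq:coding}
\pi(\Sigma_u)\subset\gasket\subset\pi(\Sigma).
\end{equation}

\subsection{Bounds on the affinity dimension}
The terms of the series~\eqref{eq:sA} are non-increasing in $s$, and equal $\alpha_1^{-1-s}\alpha_3^{s-2}$ because $\det M_w=\pm1$. By Lemma~\ref{lem:dual}(1), for $1\le s\le2$ they are comparable to
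\begin{equation}\label{eq:psi}
\psi_s(w)=H(w)^{2-s}Q(w)^{-1-s}\le Q(w)^{1-2s}.
\end{equation}

\begin{proposition}\label{prop:sA}
We have $3/2<\sA\le11/6$.
\end{proposition}

\begin{proof}
\emph{Upper bound.} Fix $0<\epsilon<1/3$. Consider $F(q)=q_2^\epsilon/(q_1q_2q_3)$, a perturbation of the area of $M_w\cdot\Delta$, and put $p=q_1+q_3$. We use~\eqref{eq:q}, then $q_1\le q_2$, then the inequality $(1+t)^\theta\le1+\theta t$ for $0\le\theta\le1$ and $t\ge-1$:
\begin{align*}
\frac{F(qA)+F(qC)}{F(q)}
&=\frac{q_3}p\Bigl(1-\frac{q_1}{q_1+q_2}\Bigr)^{1-\epsilon}+\frac{q_1}p\Bigl(\frac p{q_2}\Bigr)^\epsilon\\
&\le\frac{q_3}p\Bigl(1-\frac{(1-\epsilon)q_1}{2q_2}\Bigr)+\frac{q_1}p\Bigl(1+\frac{\epsilon q_3}{q_2}\Bigr)
=1-\frac{1-3\epsilon}2\,\frac{q_1q_3}{pq_2}.
\end{align*}
Since $p\le2q_2$ and $q_2\le Q(w)$, it follows that
\[
F(q)-F(qA)-F(qC)\ge\frac{1-3\epsilon}4\,Q(w)^{\epsilon-3}.
\]
Summed over the words of length less than $n$, the left side telescopes to at most $F(1,1,1)=1$. So $\sum_wQ(w)^{-t}<\infty$ for all $t>8/3$, and~\eqref{eq:psi} gives $\sA\le11/6$.

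\emph{Lower bound.} As in~\cite{JLPX,AHS}, we begin with the words that preserve an edge of $\Delta$. Let $V$ be the set of concatenations of $A$ and $CC$. These two words act on $(q_1,q_3)$ by
\[
(q_1,q_3)\mapsto(q_1,q_1+q_3)\qquad\text{and}\qquad(q_1,q_3)\mapsto(q_1+q_3,q_3),
\]
and they act in the same way on the first and third column sums of $N_w$. So for $w\in V$ we have $q_1+q_3\le H(w)\le Q(w)\le2(q_1+q_3)$. By Euclid's algorithm, every coprime pair of positive integers occurs as $(q_1,q_3)$. Therefore
\[
\sum_{w\in V}\psi_{3/2}(w)\gtrsim\sum_{\gcd(m,n)=1}\frac1{(m+n)^2}=\frac1{\zeta(2)}\sum_{m,n\ge1}\frac1{(m+n)^2}=\infty.
\]

We make the inequality strict by a free product argument, in the spirit of~\cite{DOP}. Choose a finite set $V_0\subset V$ and $s\in(3/2,2)$ with $\sum_{w\in V_0}\psi_s(w)\ge Q(u)^3$. All entries of $N_u$ are at least $1$, so $H(wuw')\ge H(w)H(w')$. Also $Q(wuw')\le Q(u)Q(w)Q(w')$. Hence, for every $k$,
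\[
\sum_{w_1,\dots,w_k\in V_0}\psi_s(w_1uw_2u\cdots uw_k)\ge Q(u)^{-3(k-1)}\Bigl(\sum_{w\in V_0}\psi_s(w)\Bigr)^k\ge1.
\]
The word $u$ contains $ACA$, so it does not occur in any $w_i$. By Lemma~\ref{lem:dual}(3), its only occurrences in $w_1u\cdots uw_k$ are the displayed ones. Thus all these words are distinct, $\sum_w\psi_s(w)=\infty$, and $\sA\ge s>3/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ue}}\label{sec:ue}

\begin{lemma}\label{lem:ue}
If $\omega\in\Sigma_u$, then the ITM with lengths $\pi(\omega)$ has exactly one invariant Borel probability measure.
\end{lemma}

\begin{proof}
A periodic orbit would carry an invariant measure. If there is none, then for each $k$ the displacements $T^jx-x$, $1\le j\le k$, take finitely many values, all non-zero. So an orbit visits any short enough interval with frequency at most $1/k$. A weak limit of its empirical measures then has no atoms. It gives no mass to the discontinuities or to the point $1$, and so it is invariant.

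For uniqueness, let $I^{(n)}$ be the interval left after $n$ steps of the induction. Let $I_i^{(n)}$ be its three subintervals and $h_i$ their return times. Every orbit enters $I^{(n)}$, and the length of $I^{(n)}$ tends to $0$ by Lemma~\ref{lem:cyl}. For an invariant probability measure $m$, Kac's formula reads
\begin{equation}\label{eq:kac}
\int f\,dm=\sum_{i=1}^3\sum_{j=0}^{h_i-1}\int_{I_i^{(n)}}f\circ T^j\,dm .
\end{equation}
Applied to a single step of the induction, the same formula shows that the vectors $m^{(n)}=(m(I_i^{(n)}))_i$ satisfy $m^{(n)}=N_{\omega_{n+1}}m^{(n+1)}$. So $m^{(n)}$ lies in $\bigcap_kN_{\omega_{n+1}\cdots\omega_k}\RR^3_{\ge0}$. This set is a single ray, because the positive matrix $N_u$ occurs infinitely often and contracts the Hilbert metric, which no factor expands. Taking $f=1$ in~\eqref{eq:kac}, we see that $m^{(n)}$ does not depend on $m$.

Each $T^j$ in~\eqref{eq:kac} is a translation on $I_i^{(n)}$. So $m^{(n)}$ determines $\int f\,dm$ up to the oscillation of $f$ on intervals as short as $I^{(n)}$. For uniformly continuous $f$ this tends to $0$.
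\end{proof}

To construct $\mu$ we use the standard existence theorem for Gibbs measures~\cite[Section~2.2 and Corollary~2.7.5]{MU}. Let $\cB$ be a countable alphabet. Let $g\colon\cB^\NN\to\RR$ have oscillation $O(2^{-k})$ on cylinders of length $k\ge1$, and assume that $\sum_{\gamma\in\cB}\sup_{[\gamma]}e^g<\infty$ and that $g$ has pressure zero. Then there is an ergodic invariant probability measure $\bar\mu$ such that $\bar\mu[\gamma_1\cdots\gamma_k]$ is uniformly comparable to the exponential of the $k$-th Birkhoff sum of $g$ on that cylinder. If $g\in L^1(\bar\mu)$, then every invariant probability measure $\bar m$ with $g\in L^1(\bar m)$ satisfies $h(\bar m)+\int g\,d\bar m\le0$, with equality exactly for $\bar m=\bar\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:ue}]
Cutting a sequence after each occurrence of $AC$ splits it into blocks from
\[
\cB=\{C^jA^nC:\ j\ge0,\ n\ge1\}.
\]
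By~\eqref{eq:q}, $Q(C^jA^nC)\asymp(j+1)n$. The roof function is $r(\omega)=\log|M_{\omega_1}\pi(\sigma\omega)|$, and its sum over the first block of $\omega=\gamma\omega'$ is $R(\omega)=\log|M_\gamma\pi(\omega')|$.

By Lemma~\ref{lem:cyl}(3), if $w$ is a concatenation of blocks, then $x\mapsto\log|M_wx|$ is $6$-Lipschitz on $\Delta$ and within $\log6$ of $\log Q(w)$. A cylinder of $k$ blocks projects to a set of diameter $\lesssim2^{-k}$. Hence $R$ has oscillation $O(2^{-k})$ on such cylinders, and the pressure of $-tR$ is
\[
P(t)=\lim_{k\to\infty}\frac1k\log\sum_{w\in\cB^k}Q(w)^{-t}.
\]
For $t>1$ we have $\sum_{\gamma\in\cB}Q(\gamma)^{-t}<\infty$. So $P$ is finite and convex, hence continuous, on $(1,\infty)$. It tends to $-\infty$ by Lemma~\ref{lem:cyl}(2). If $P(t)<0$, then $\sum_wQ(w)^{-t}$ converges, the sum being over all words, because $wAC$ is always a concatenation of blocks. By Proposition~\ref{prop:sA} and~\eqref{eq:psi}, this series diverges for some $t>2$. Thus $P(\delta)=0$ for some $\delta>2$.

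Let $\bar\mu$ be the Gibbs measure of $-\delta R$. The mean length of a block is at most a constant times $\sum_{j,n}(j+n+1)((j+1)n)^{-\delta}$, which is finite since $\delta>2$. In particular, $R\in L^1(\bar\mu)$.

In the natural extension, passing to blocks is a first return map. So the ergodic measures on $\Sigma$, other than the two fixed points, correspond bijectively to the ergodic measures on $\cB^\NN$ with finite mean block length. By the formulas of Abramov and Kac, this correspondence multiplies both the entropy and the integral of the roof by that mean. Hence the measure $\mu$ corresponding to $\bar\mu$ is the unique maximizer of $h/\int r$, the maximum being $\delta$.

Every cylinder $[w]$ has positive $\mu$-measure, since $\bar\mu[wAC]>0$. By ergodicity, $\mu(\Sigma_u)=1$. By~\eqref{eq:coding} and the continuity of $\pi$, the measure $\mu$ is carried by $\gasket$ and charges every open set meeting $\gasket$. Lemma~\ref{lem:ue} completes the proof.
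\end{proof}

\section{Pisot property}\label{sec:pisot}

\begin{proof}[Proof of Theorem~\ref{thm:pisot}]
Let $w=\omega_1\cdots\omega_n$ for a $\mu$-typical $\omega$. By Lemma~\ref{lem:dual}(1), $\frac1n\log Q(w)\to\chi_1$ and $\frac1n\log H(w)\to-\chi_3$. If $u$ occurs $k$ times in $w$, then $N_w\le(3/4)^kM_w$ by Lemma~\ref{lem:dual}(3), and $k/n\to\mu[u]$ by the ergodic theorem. The three exponents add up to zero, so
\[
\chi_2=\lim_{n\to\infty}\frac1n\log\frac{H(w)}{Q(w)}\le\mu[u]\log\frac34<0,
\]
and $\chi_1=-\chi_2-\chi_3>0$.
\end{proof}

\begin{remark}
The Pisot property and almost sure unique ergodicity used only that $\mu$ is ergodic and $\mu[u]>0$. They therefore hold for every ergodic invariant probability measure of full support.
\end{remark}

\section{Hausdorff dimension estimates}\label{sec:dim}

In view of Proposition~\ref{prop:sA}, Theorem~\ref{thm:dim} will follow from the two inequalities between $\dim_H\gasket$ and $\sA$.

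\subsection{The upper bound}
This is the usual covering argument, see~\cite{PS}.

\begin{proposition}
We have $\dim_H\gasket\le\sA$.
\end{proposition}

\begin{proof}
Let $\sA<s<2$. A triangle of diameter $d$ and area $S$ lies in a rectangle with sides $d\ge2S/d$. Covering the rectangle by squares of side $2S/d$ shows that its $s$-dimensional Hausdorff content is $\lesssim d^{2-s}S^{s-1}$. By Lemma~\ref{lem:cyl}(3), if $w$ ends with $AC$, then the content of $M_w\cdot\Delta$ is $\lesssim\psi_s(w)$. These contents have a finite sum, so the points lying in infinitely many such triangles form a set of content zero. This set contains $\pi(\omega)$ unless $\omega$ is one of the countably many eventually constant sequences.
\end{proof}

\subsection{A lemma on tubes}
A measure $\nu$ has \emph{finite energy} if $\iint|z-z'|^{-1}\,d\nu(z)\,d\nu(z')<\infty$. We use coordinates $(\xi,\zeta)$ on $\RR^2$. Marstrand's theorem, in the form of~\cite[Theorem~9.7]{Ma}, says the following. If $\nu$ is a compactly supported probability measure of finite energy on $\RR^2$, then its image under $(\xi,\zeta)\mapsto\zeta-\theta\xi$ has a density $f_\theta$ for almost every $\theta$, and $\theta\mapsto\|f_\theta\|_{L^2}^2$ is locally integrable.

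The next lemma is a simple version of known results on radial projections~\cite{MO,Or}.

\begin{lemma}\label{lem:tube}
Let $\nu$ and $\nu'$ be probability measures of finite energy, with compact supports in $\{\xi>0\}$ and $\{\xi<0\}$ respectively. For $\nu\times\nu'$-almost every $(z,z')$, the $\tau$-neighborhood of the line through $z$ and $z'$ has $\nu$-measure $O(\tau)$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Parametrize the lines $\zeta=\theta\xi+t$ by $(\theta,t)$. Put
\[
\Phi(\theta,t)=\sup_{\tau>0}\ \tau^{-1}\nu\{|\zeta-\theta\xi-t|\le\tau\},
\]
and define $\Phi'$ in the same way from $\nu'$. The function $\Phi(\theta,\cdot)$ is twice the Hardy--Littlewood maximal function of $f_\theta$. So $\Phi$ and $\Phi'$ are locally in $L^2(d\theta\,dt)$, and $\Phi\Phi'$ is locally integrable.

Let $m$ be the distribution of the line through $z$ and $z'$, and let $L$ bound $1+|\xi|$ on both supports. If this line belongs to the square $S$ of side $2\tau$ centered at $(\theta,t)$, then both $z$ and $z'$ lie in the strip $|\zeta-\theta\xi-t|\le L\tau$. By independence,
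\[
m(S)\le L^2\tau^2\,\Phi(\theta,t)\Phi'(\theta,t).
\]
Thus the convolution of $m$ with the uniform probability measure on $[-\tau,\tau]^2$ has density at most $L^2\Phi\Phi'$. Letting $\tau\to0$ gives $m\le L^2\Phi\Phi'\,d\theta\,dt$. So $m$ is absolutely continuous, and $\Phi$ is finite $m$-almost everywhere.
\end{proof}

\subsection{A finite subsystem}

\begin{lemma}\label{lem:W}
Let $3/2<s<\sA$ and $L>0$. There are numbers $Q_0,H_0\ge1$ and a finite set $W$ of words of the form $uvu$ such that:
\begin{enumerate}
\item $Q_0\le Q(w)<2Q_0$ and $H_0\le H(w)<2H_0$ for all $w\in W$;
\item $\#W\ge LQ_0^{1+s}H_0^{s-2}\ge LQ_0H_0$;
\item no word of $W$ is a prefix or a suffix of another.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $t\in(s,\sA)$. Since $\psi_t(uvu)\asymp\psi_t(v)$, we have $\sum_v\psi_t(uvu)=\infty$. Sort the words $uvu$ into finite classes according to (1), with $Q_0$ and $H_0$ powers of $2$. If the first inequality of (2) failed for every class, this sum would be $\lesssim L\sum_{Q_0,H_0}(Q_0H_0)^{s-t}<\infty$. So it holds for some class $W$. The second inequality holds because $H_0\le Q_0$, which gives $Q_0^sH_0^{s-3}\ge H_0^{2s-3}\ge1$.

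Suppose that $w$ and $wv$ are in $W$, with $v$ non-empty. Occurrences of $u$ do not overlap, so $v$ ends with $u$. Then all entries of $M_v$ are at least $1$, and $Q(wv)\ge3Q(w)$, contrary to (1). The argument for suffixes is symmetric.
\end{proof}

\subsection{The lower bound}

\begin{proposition}
We have $\dim_H\gasket\ge\sA$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:sA}, it is enough to prove $\dim_H\gasket\ge s$ for every $s\in(3/2,\sA)$. Take $W$ from Lemma~\ref{lem:W}, where $L$ is a large absolute constant to be fixed below. Let $\kappa$ be the maximum of $\|X\|\|X^{-1}\|$ over the matrices $X=M_w$ and $X=N_{\bar w}$, $w\in W$. By Lemma~\ref{lem:dual}(1), $\kappa\asymp Q_0H_0$.

The coordinates of the points of $N_{\bar u}\cdot\Delta$ are bounded away from zero. So there is an absolute constant $\eta>0$ such that
\begin{equation}\label{eq:eta}
|N_{\bar w}y|\ge\eta H_0\qquad\text{for all }w\in W\text{ and }y\in N_{\bar u}\cdot\Delta.
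\end{equation}
By Lemma~\ref{lem:W}(2), we can fix $L$ so that
\begin{equation}\label{eq:count}
\#W>\kappa\qquad\text{and}\qquad\#W\ge\frac{4Q_0^2}{\eta H_0}\,\kappa^{s-1}.
\end{equation}

Let $(w_i)_{i\in\ZZ}$ be independent and uniformly distributed in $W$. The matrices $M_w$ and $N_{\bar w}$, $w\in W$, are positive, so the limits
\[
x_n=\lim_{k\to\infty}M_{w_{n+1}}\cdots M_{w_{n+k}}\cdot\one,\qquad
y_n=\lim_{k\to\infty}N_{\bar w_n}\cdots N_{\bar w_{n-k}}\cdot\one
\]
exist. The sequence $(x_n,y_n)$ is stationary and ergodic, and $x_0$ and $y_0$ are independent. Their distributions $\nu$ and $\nu'$ have compact supports $E\subset M_u\cdot\Delta$ and $E'\subset N_{\bar u}\cdot\Delta$, both inside $\Delta^\circ$. By~\eqref{eq:coding}, $E\subset\gasket$.

\smallskip
\textbf{Step 1: both measures have finite energy.}
By Lemmas~\ref{lem:dual}(2) and~\ref{lem:W}(3), the compact sets $M_w\cdot E$, $w\in W$, are pairwise disjoint, and so are the sets $N_{\bar w}\cdot E'$. Let $\rho>0$ bound from below the distances within each of the two families.

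For a non-negative invertible matrix $X$ and $z,z'\in\Delta$, we have
\[
|z-z'|\le2\|X\|\|X^{-1}\|\,|X\cdot z-X\cdot z'|.
\]
To see this, apply the inequality $\bigl|v/|v|-v'/|v'|\bigr|\le2|v-v'|/|v|$ to the vectors $v=X^{-1}(X\cdot z)=z/|Xz|$ and $v'=X^{-1}(X\cdot z')$.

Consequently, two points of $E$, or of $E'$, whose codings in $W$ have a common prefix of length exactly $k$ are at distance at least $\rho\kappa^{-k}/2$. For two independent points this event has probability at most $(\#W)^{-k}$. So both energies are at most $(2/\rho)\sum_k(\kappa/\#W)^k$, which is finite by~\eqref{eq:count}.

\smallskip
\textbf{Step 2: typical tubes are light.}
The chart $(a,b,c)\mapsto(a/c,b/c)$ is bi-Lipschitz on $E$ and on $JE'$. It sends $E$ into $\{\xi>0\}$ and $JE'$ into $\{\xi<0\}$. For $x,z\in E$ and $y\in E'$, the number $|\det(x,Jy,z)|$ is comparable to the distance, in this chart, from $z$ to the line through $x$ and $Jy$. Lemma~\ref{lem:tube} therefore shows that
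\[
\Theta_n=\sup_{\tau>0}\ \tau^{-1}\nu\{z:|\det(x_n,Jy_n,z)|\le\tau\}
\]
is almost surely finite.

\smallskip
\textbf{Step 3: balls pull back into tubes.}
Let $M=M_{w_1}\cdots M_{w_n}$ and $N=N_{\bar w_n}\cdots N_{\bar w_1}$, so that $x_0=M\cdot x_n$ and $y_n=N\cdot y_0$. Lemma~\ref{lem:dual}(1) gives $MJN=J$, and hence $MJy_n=Jy_0/|Ny_0|$. We have $\|M\|\le(2Q_0)^n$, and $|Ny_0|\ge(\eta H_0)^n$ by~\eqref{eq:eta}. Since $\det M=\pm1$, every $z\in\Delta$ satisfies
\begin{equation}\label{eq:pull}
\begin{split}
|\det(x_n,Jy_n,z)|&=\frac{|Mx_n|\,|Mz|}{|Ny_0|}\,|\det(x_0,Jy_0,M\cdot z-x_0)|\\
&\le2\Bigl(\frac{4Q_0^2}{\eta H_0}\Bigr)^n|M\cdot z-x_0|,
\end{split}
\end{equation}
where we used $|x_0|=1$ and $|Jy_0|\le2$.

Put $r_n=\rho\kappa^{-n}/4$. By Step 1, the ball $B(x_0,r_n)$ meets $E$ only in $M\cdot E$. The restriction of $\nu$ to $M\cdot E$ is $(\#W)^{-n}$ times the image of $\nu$ under $M$. So~\eqref{eq:pull} and~\eqref{eq:count} give
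\[
\nu(B(x_0,r_n))\le2\Theta_n\Bigl(\frac{4Q_0^2}{\eta H_0\,\#W}\Bigr)^nr_n\le2\Theta_n\,\kappa^{-(s-1)n}r_n=2(4/\rho)^{s-1}\,\Theta_n\,r_n^s .
\]

\smallskip
\textbf{Step 4: conclusion.}
Choose $\Theta$ such that $\Theta_0\le\Theta$ with positive probability. By the ergodic theorem, almost surely the times $n_1<n_2<\cdots$ at which $\Theta_n\le\Theta$ have a positive density, and so $n_{k+1}/n_k\to1$. For $r_{n_{k+1}}<\tau\le r_{n_k}$, we bound $\nu(B(x_0,\tau))$ by $\nu(B(x_0,r_{n_k}))$ and apply Step 3. This yields
\[
\liminf_{\tau\to0}\frac{\log\nu(B(x,\tau))}{\log\tau}\ge s\qquad\text{for $\nu$-almost every }x.
\]
By the mass distribution principle, $\dim_H\gasket\ge\dim_HE\ge s$.
\end{proof}

This completes the proof of Theorem~\ref{thm:dim}.

\end{document}
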